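\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\bP}{{\mathbb{P}}}

\begin{document}

\title[On addition and squares or cubes]{On addition and squares or cubes in number fields and cyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\in\{2,3\}$ and let $P_k$ be the set of $k$-th powers of a field $K$. We give one first-order formula that defines multiplication in $(K;0,1,+,P_k)$ whenever $K$ is finitely generated over $\Q$, or is a possibly infinite abelian extension of $\Q$ with finitely many ramified primes. All these structures have undecidable theories. The proof uses neither B\"uchi's conjecture nor the $abc$ conjecture.
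\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a commutative ring, let $k\ge 2$, and let $P_k=\{x^k\,|\,x\in K\}$. We write $K^{(k)}$ for the structure $(K;0,1,+,P_k)$. Its positive existential sentences express the solvability of systems of diagonal equations of degree $k$. B\"uchi's definability problem asks whether multiplication can be recovered from $K^{(k)}$. For $\Z^{(2)}$ a first-order definition goes back to Putnam \cite{Putnam}. B\"uchi observed that an existential one would follow if every long sequence of squares with second difference $2$ had the form $(x+n)^2$ (see \cite{Mazur,PPV}), and Xiao \cite{Xiao} has announced a proof of this conjecture over $\Z$. Several authors \cite{Vojta,PV2005,PV2006,SV,Pasten} have studied other rings and other exponents, with unconditional results for function fields.

Here we consider fields of arithmetic type. Putnam's definition relies on consecutive squares, which make no sense in $\Q$. As far as we know, the only available route to a definition of multiplication in $\Q^{(2)}$, even a first-order one, has been B\"uchi's conjecture over $\Q$. For number fields, Vojta \cite{Vojta} derived it from the Bombieri--Lang conjecture. Pasten \cite{Pasten} derived it, for all exponents, from the $abc$ conjecture for algebraic numbers of bounded degree. Bhargava and Burungale \cite{BB2} report a very recent proof by OpenAI of the $abc$ conjecture over number fields, which we have not examined. If it includes the bounded degree version, then Pasten's theorem gives an existential definition in each number field, and that is more than we prove for such a field. These arguments do not reach algebraic extensions of infinite degree.

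We solve the first-order problem for squares and cubes by another route. It is independent of $abc$, and it applies to number fields, to cyclotomic towers, and to some fields in which B\"uchi's conjecture is false. We use the elliptic curves
$$
E_2:\ \left\{\begin{array}{l}X_2^2=X_1^2-6X_0^2,\\[1mm] X_3^2=X_1^2+6X_0^2,\end{array}\right.
\qquad\qquad E_3:\ 9X_2^3=X_0^3+X_1^3 .
$$
For $k\in\{2,3\}$, call a field $K$ of characteristic zero \emph{$k$-admissible} if
\begin{itemize}
\item[(A1)] the group $E_k(K)$ has finite rank, and
\item[(A2)] for each finitely generated subfield $K_0\subseteq K$, the natural map $K_0^*/(K_0^*)^k\to K^*/(K^*)^k$ has finite kernel.
\end{itemize}
All formulas below are without parameters.

\begin{theorem}\emph{\bf (Uniform Case)}\label{teo_U}
Let $k\in\{2,3\}$. There is a formula that defines multiplication in $K^{(k)}$ for every $k$-admissible field $K$.
\end{theorem}

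\begin{theorem}\emph{\bf (Arithmetic Case)}\label{teo_A}
Let $k\in\{2,3\}$. Let $K$ be a finitely generated extension of $\Q$, or an abelian extension of $\Q$ in which only finitely many primes ramify. Then:
\begin{itemize}
\item[(i)] $K$ is $k$-admissible.
\item[(ii)] The first-order theory of $K^{(k)}$ is undecidable.
\item[(iii)] If $K$ and $K'$ are finitely generated over $\Q$, then $K^{(k)}$ and $K'^{(k)}$ are elementarily equivalent if and only if the fields $K$ and $K'$ are isomorphic.
\end{itemize}
\end{theorem}

\begin{theorem}\emph{\bf (Fixed Field Case)}\label{teo_F}
Let $k\in\{2,3\}$ and let $K$ be $k$-admissible. Then:
\begin{itemize}
\item[(i)] The set $\{(x,x^2,\dots,x^k)\,|\,x\in K\}$ has a universal definition in $K^{(k)}$.
\item[(ii)] If the existential theory of the field $K$ is undecidable, then so is the $\exists\forall$-theory of $K^{(k)}$.
\end{itemize}
\end{theorem}

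According to the preprints \cite{OpenAI,BB1}, the hypothesis of the last item holds for $K=\Q$.

The proof has two steps. First we define the maps $t\mapsto\lambda t$, where $\lambda$ runs over a sparse infinite set that comes from $E_k(K)$. For this we apply the Mordell--Lang theorem to a subvariety of a power of $E_k$, as Garcia-Fritz and Pasten \cite{GFP1,GFP2} do to bound arithmetic progressions and other patterns on elliptic curves. We control the translates contained in that subvariety by differentiation, in the manner of the work on B\"uchi's problem over function fields \cite{PV2006,Pasten}. Then we recognize the polynomials $(T+x)^k$ by their values at these infinitely many $\lambda$. This second step is a question about curves, whereas B\"uchi's conjecture concerns varieties of higher dimension.

Section \ref{sec_ex} contains two examples on the scope of the results. Our method gives no existential definition, and it needs a diagonal curve of genus one, which exists only for $k\le 3$. So the following remains open:\\

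\noindent{\bf Question: }{\it Let $K$ be an abelian extension of $\Q$ with finitely many ramified primes. Is multiplication definable in $K^{(k)}$ for every $k\ge 4$?}

\section{Translation into geometry.}\label{sec_geom}
Fix $k\in\{2,3\}$ and a field $K$ of characteristic zero, with algebraic closure $\Omega$. Put $E=E_k$. The following table defines an integer $s$, linear forms $\ell_0,\dots,\ell_{s-1}$ in $(u,v)$, and the set $\mathcal B$ of the values of $v/u$ at which these forms vanish:
$$
\begin{array}{|c|c|c|c|}
\hline
k & s & \ell_0,\dots,\ell_{s-1} & \mathcal B\\
\hline\hline
2 & 4 & u,\quad v,\quad v-6u,\quad v+6u & \{\infty,0,6,-6\}\\
\hline
3 & 3 & u,\quad v,\quad (u+v)/9 & \{\infty,0,-1\}\\
\hline
\end{array}
$$
In both cases $s(k-1)=2k$, and $E\subset\bP^{s-1}$ is the smooth curve of genus one given by $X_i^k=\ell_i(X_0^k,X_1^k)$ for $2\le i\le s-1$. We take as origin $[0:1:1:1]$ if $k=2$ and $[1:-1:0]$ if $k=3$.

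The group $E(\Q)$ is infinite, by the Nagell--Lutz theorem:

\noindent$\bullet$ $k=2$: the map $(x,y)=(X_1^2/X_0^2,\,X_1X_2X_3/X_0^3)$ is an isogeny onto $y^2=x^3-36x$. It sends $[2:5:1:7]$ to the non-integral point $(25/4,35/8)$.

\noindent$\bullet$ $k=3$: the map $(x,y)=\big(12X_2/(X_0+X_1),\,12(X_1-X_0)/(X_0+X_1)\big)$ is an isomorphism onto $y^2=x^3-48$. It sends $[1:2:1]$ to $(4,4)$. The double of this point is $(28,-148)$, and $37$ divides $148$ but not the discriminant.

Consider the function
$$
\varphi=(X_1/X_0)^k:E\longrightarrow\bP^1 .
$$
It is unramified outside $\mathcal B$, and it has ramification index $k$ at every point above $\mathcal B$. Therefore $(d\varphi)^k$ and $\prod_i\ell_i(1,\varphi)^{k-1}$ have the same divisor. Indeed, both have order $k(k-1)$ above the finite points of $\mathcal B$, order $-k(k+1)$ above $\infty$, and order zero elsewhere. So there is a non-zero regular differential $\omega$ on $E$, defined over $\Omega$, such that
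\begin{equation}\label{eq_diff}
(d\varphi)^k=\prod_{i=0}^{s-1}\ell_i(1,\varphi)^{k-1}\,\omega^k .
\end{equation}

\begin{lemma}\label{lem_rigid}
Let $L=\Omega(E)$ and let $R\in L(T)$ have degree at most $k$. Suppose that for $16$ distinct integers $n$ there is a morphism $\psi_n:E\to E$ over $\Omega$, possibly constant, such that $R(n)=\varphi\circ\psi_n$ in $\bP^1(L)$. Then $R\in L$ or $R\in\Omega(T)$.
\end{lemma}

\begin{proof}
Let $\partial$ be the derivation $f\mapsto df/\omega$ of $L$, extended to $L(T)$ by $\partial T=0$. Its kernel is $\Omega(T)$. To see this, let $\partial(b/a)=0$ with $a,b\in L[T]$ coprime and $a$ monic. Then $a$ divides $\partial a$, which has smaller degree, and hence $\partial a=\partial b=0$.

Assume that $R\notin L$ and $R\notin\Omega(T)$. Write $R=v/u$ with $u,v\in L[T]$ coprime, and put
$$
W=u\,\partial v-v\,\partial u,\qquad \Pi=\prod_{i=0}^{s-1}\ell_i(u,v),\qquad N=k\,\Pi\,\partial W-(k-1)\,W\,\partial\Pi .
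$$
Then $W\ne0$, $\Pi\ne 0$ and $\deg N\le (s+2)k\le 15$.

Let $n$ be one of the given integers. Evaluation at $n$ commutes with $\partial$, so $N(n)=0$ if $W(n)=0$ or $\Pi(n)=0$. Otherwise, write $\psi_n^*\omega=\alpha\omega$ with $\alpha\in\Omega$. Pulling back (\ref{eq_diff}) by $\psi_n$ and multiplying by $u(n)^{2k}$, we get $W(n)^k=\alpha^k\Pi(n)^{k-1}$. The logarithmic derivative of this equality gives $N(n)=0$ again. Thus $N$ has $16$ roots and vanishes identically, which means that
\begin{equation}\label{eq_const}
W^k/\Pi^{k-1}\in\Omega(T).
\end{equation}

Now regard $R$ as a non-constant map $\bP^1\to\bP^1$ over $\overline L$, and consider its $s$ fibres above $\mathcal B$. Call a fibre \emph{fixed} if all its points lie in $\bP^1(\Omega)$, and \emph{moving} otherwise. A moving fibre contains a root $\rho\notin\Omega$ of some $\ell_i(u,v)$, say of multiplicity $e$. The polynomials $\ell_i(u,v)$ are pairwise coprime, so (\ref{eq_const}) gives $k\ord_\rho W=(k-1)e$. Hence $k$ divides $e$. It follows that $\deg R=k$ and that $R$ is totally ramified at $\rho$. By the Riemann--Hurwitz formula, at most two fibres are moving. There are two cases:

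\noindent$\bullet$ At least two fibres are fixed. Compose $R$ with a M\"obius transformation over $\Omega$ that sends the two corresponding values to $0$ and $\infty$. The result is $zR_0$, with $z\in L^*$ and $R_0\in\Omega(T)$. Let $b\in\Omega^*$ be the image of a third point of $\mathcal B$. The ramification points of $zR_0$ are those of $R_0$, and they lie in $\bP^1(\Omega)$. So the fibre above $b$ is not moving. Then $zR_0(\tau)=b$ for some $\tau\in\bP^1(\Omega)$, and $z\in\Omega$.

\noindent$\bullet$ At most one fibre is fixed. Then $k=s=3$, two fibres are moving and one is fixed. After sending the values of the moving fibres to $0$ and $\infty$, the function becomes $\mu^3$, where $\mu$ is a M\"obius transformation over $\overline L$. The fixed fibre consists of three distinct points of $\bP^1(\Omega)$, and $\mu$ sends them to the cube roots of an element of $\Omega^*$. Hence $\mu\in\Omega(T)$.

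In both cases $R\in\Omega(T)$, a contradiction.
\end{proof}

Denote
$$
\mathcal C=\{(u,v)\in K^2\,|\,u\ne0\mbox{ and }\ell_i(u,v)\in P_k\mbox{ for }0\le i\le s-1\},
$$
$$
\Lambda=\{\lambda\in K\,|\,(1,\lambda)\in\mathcal C\}=\varphi(E(K))\smallsetminus\{\infty\}.
$$
A \emph{chain of length $m$} is a pair $u,v\in K[T]$ of polynomials of degree at most $k$ such that $(u(n),v(n))\in\mathcal C$ for $n=0,1,\dots,m-1$. Its \emph{ratio} is $v/u\in K(T)$.

We need the Mordell--Lang theorem \cite{Faltings94,Hindry,McQuillan} in the following form. Let $A$ be an abelian variety over an algebraically closed field of characteristic zero, $Y\subseteq A$ a closed subset and $\Gamma$ a subgroup of finite rank. Then $Y\cap\Gamma$ is covered by finitely many translates of abelian subvarieties, each of them contained in $Y$.

\begin{proposition}\label{prop_finite}
If $E(K)$ has finite rank, then the set $\mathcal R$ of non-constant ratios of chains of length $19$ is finite.
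\end{proposition}

\begin{proof}
For $y=(y_0,\dots,y_{18})\in E^{19}$ consider the equations
\begin{equation}\label{eq_system}
u(n)\,X_1(y_n)^k=v(n)\,X_0(y_n)^k,\qquad n=0,\dots,18 .
\end{equation}
They are linear in the coefficients of two polynomials $u,v$ of degree at most $k$. The set $Y$ of those $y$ for which there is a non-zero solution is closed, since it is given by the vanishing of minors. Given a chain with ratio $R$, choose $k$-th roots in $K$ of all the $\ell_i(u(n),v(n))$. This attaches to the chain a point $y\in Y\cap E(K)^{19}$ with $\varphi(y_n)=R(n)$ for all $n$.

By the Mordell--Lang theorem these points lie on finitely many translates contained in $Y$. Let $Z=y+B$ be one of them, where $B$ is an abelian subvariety over $\Omega$ and $y$ is attached to a chain with non-constant ratio $R$. It is enough to show that every chain with a point on $Z$ has ratio $R$.

Let $J$ be the set of those $n$ for which the projection $\pr_n:B\to E$ is non-zero. By Poincar\'e's reducibility theorem $B$ is a quotient of $E^{19}$. So for $n\in J$ the map $\Hom(E,B)\to\End(E)$, $f\mapsto\pr_n\circ f$, is non-zero, and its kernel has infinite index. A free abelian group of finite rank is not a finite union of subgroups of infinite index. Hence there is an $f\in\Hom(E,B)$ with $\pr_n\circ f\ne0$ for all $n\in J$. Put $\psi_n=y_n+\pr_n\circ f$. This morphism is constant exactly when $n\notin J$.

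The tuple $(\psi_0,\dots,\psi_{18})$ is a point of $Y$ over $L=\Omega(E)$. Let $u,v\in L[T]$ be a non-zero solution of (\ref{eq_system}) at this point. Since $u$ and $v$ have at most $3$ common roots, we have $\varphi\circ\psi_n=v(n)/u(n)$ in $\bP^1(L)$ for all $n$ in a set $I$ of $16$ indices.

If $u=0$ or $v/u\in L$, then the maps $\varphi\circ\psi_n$ with $n\in I$ coincide. Evaluating them at the origin shows that $R$ takes one value $16$ times, which is impossible. So $v/u\in\Omega(T)$ by Lemma \ref{lem_rigid}. Then $\psi_n$ is constant for $n\in I$, that is, $I\cap J=\varnothing$. Thus all the points of $Z$ have the same coordinates at the indices in $I$. The ratio of any chain with a point on $Z$ therefore agrees with $R$ at $16>2k$ integers, and so it equals $R$.
\end{proof}

\section{Proof of Theorem \ref{teo_U}. Uniform case.}\label{sec_U}
Let $K$ be $k$-admissible. The formulas that we build will not depend on $K$.

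We begin with multiplication by elements of $\Lambda$. For $m\ge1$, let $G_m(\lambda,t,w)$ say that there is a chain $(u,v)$ of length $m$ such that
$$
(u(0),v(0))=(1,\lambda)\qquad\mbox{and}\qquad (u'(0),v'(0))=\pm(t,w),
$$
where the prime denotes $d/dT$. The values $u(n)$, $v(n)$, $u'(0)$, $v'(0)$ and $\ell_i(u(n),v(n))$ are fixed $\Q$-linear forms in the coefficients of $u$ and $v$. If we name them by new variables and clear denominators, then $G_m$ becomes an existential formula in the language $\{0,1,+,P_k\}$.

We claim that
\begin{equation}\label{eq_true}
G_m(\lambda,t,\lambda t)\quad\mbox{holds for all $\lambda\in\Lambda$ and $t\in K$.}
\end{equation}
Choose $\varepsilon\in\{\pm1\}$ such that $\varepsilon t$ is not a negative rational number, and take
$$
u=(1+\varepsilon tT/k)^k,\qquad v=\lambda u .
$$
For each $n\ge 0$ the value $u(n)$ is a non-zero $k$-th power, so $\ell_i(u(n),v(n))=u(n)\ell_i(1,\lambda)$ belongs to $P_k$. Moreover $(u'(0),v'(0))=\varepsilon(t,\lambda t)$. This proves (\ref{eq_true}).

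Call $\lambda$ \emph{good} if $\lambda\in\Lambda$ and
$$
\forall t,w,w'\ \big(G_{19}(\lambda,t,w)\wedge G_{19}(\lambda,t,w')\longrightarrow w=w'\big).
$$
This is a first-order condition. By (\ref{eq_true}), for good $\lambda$ the formula $G_{19}(\lambda,t,w)$ is equivalent to $w=\lambda t$. Suppose that $\lambda\in\Lambda$ is not of the form $R(0)$ with $R\in\mathcal R$. Then every chain of length $19$ that starts at $(1,\lambda)$ satisfies $v=\lambda u$, and so $\lambda$ is good. By (A1) and Proposition \ref{prop_finite}, all but finitely many elements of $\Lambda$ are good.

Next we show that these elements suffice to recognize powers of linear polynomials. Let $\Lambda_0=\varphi(E(\Q))\smallsetminus\{\infty\}$, which is an infinite subset of $\Lambda$. We use Faltings' theorem that a curve of genus at least two over a finitely generated extension of $\Q$ has finitely many rational points \cite{Faltings83,Faltings84}.

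\begin{lemma}\label{lem_cover}
Let $F\in K[T]$ be monic of degree $k$. Suppose that $F(\lambda)$ and $F(\lambda+2)$ both belong to $P_k$ for infinitely many $\lambda\in\Lambda_0$. Then $F=(T+x)^k$ for some $x\in K$.
\end{lemma}

\begin{proof}
Otherwise $F$ has a root $\rho\in\Omega$ of multiplicity $e$ with $0<e<k$. No two finite points of $\mathcal B$ differ by $2$, so there is a $c\in\{0,2\}$ with $\rho-c\notin\mathcal B$. The function $F(\varphi+c)$ on $E$ has a zero of order $e$ at each point above $\rho-c$, and $e$ is prime to $k$.

Let $K_0$ be the field generated by the coefficients of $F$. For each $\delta\in K_0^*$ the equation
$$
D_\delta:\ \delta z^k=F(\varphi+c)
$$
then defines a geometrically irreducible ramified cover of $E$ over $K_0$. Its genus is at least two, so $D_\delta(K_0)$ is finite. By (A2), the kernel of $K_0^*/(K_0^*)^k\to K^*/(K^*)^k$ has a finite set $\mathfrak S$ of representatives. If $\lambda\in\Lambda_0$ and $F(\lambda+c)\in P_k$, then $\lambda$ lies below a point of $D_\delta(K_0)$ for some $\delta\in\mathfrak S$. Hence there are only finitely many such $\lambda$, a contradiction.
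\end{proof}

To $x_1,\dots,x_k\in K$ we associate the polynomial
$$
F(T)=T^k+\sum_{j=1}^k\binom kj x_jT^{k-j}.
$$
For $c\in\{0,2\}$ and new variables $w_1,\dots,w_k$, define terms of the language by
$$
h_{c,0}=1,\qquad h_{c,j}=w_j+c\,h_{c,j-1}+\binom kj x_j\qquad(1\le j\le k).
$$
If $w_j=\lambda h_{c,j-1}$ for all $j$, then $h_{c,k}=F(\lambda+c)$ by Horner's rule. Let $H_m(\lambda,x_1,\dots,x_k)$ be the formula
$$
\bigwedge_{c\in\{0,2\}}\forall w_1,\dots,w_k\ \Big(\bigwedge_{j=1}^kG_m(\lambda,h_{c,j-1},w_j)\longrightarrow P_k(h_{c,k})\Big).
$$
For good $\lambda$, the formula $H_{19}$ says exactly that $F(\lambda)$ and $F(\lambda+2)$ belong to $P_k$. Put
$$
\theta(x_1,\dots,x_k):\qquad\forall\lambda\ \big(\lambda\mbox{ is good}\longrightarrow H_{19}(\lambda,x_1,\dots,x_k)\big).
$$
If $x_j=x_1^j$ for all $j$, then $F=(T+x_1)^k$ and $\theta$ holds. The converse follows from Lemma \ref{lem_cover}, because infinitely many elements of $\Lambda_0$ are good. So $\theta$ defines $\{(x,x^2,\dots,x^k)\,|\,x\in K\}$.

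Let $\sigma(x,a)$ be $\theta(x,a)$ if $k=2$, and $\exists b\,\theta(x,a,b)$ if $k=3$. It defines the relation $a=x^2$. Therefore
\begin{equation}\label{eq_mult}
z=xy\iff\exists a,b\ \big(\sigma(x,a)\wedge\sigma(y,b)\wedge\sigma(x+y,\,a+b+2z)\big),
\end{equation}
and Theorem \ref{teo_U} is proved.

\section{Proof of Theorem \ref{teo_A}. Arithmetic case.}
For a finite extension $K_1/K_0$ in characteristic zero, the kernel of $K_0^*/(K_0^*)^k\to K_1^*/(K_1^*)^k$ is finite. Indeed, we may enlarge $K_1$ so that it is Galois over $K_0$ and contains $\mu_k$. Then the kernel is the finite group $H^1(\Gal(K_1/K_0),\mu_k)$. We prove (i) separately for the two classes of fields:

\noindent$\bullet$ $K$ is finitely generated over $\Q$. The group $E_k(K)$ is finitely generated, by N\'eron's extension of the Mordell--Weil theorem \cite{LN}. For any subfield $K_0$, the algebraic closure $K_1$ of $K_0$ in $K$ is finite over $K_0$. An element of $K_0$ that is a $k$-th power in $K$ is already one in $K_1$, so (A2) holds.

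\noindent$\bullet$ $K/\Q$ is abelian with finitely many ramified primes. By the Kronecker--Weber theorem, $K$ is contained in $\bigcup_n\Q(\zeta_{m^n})$ for some $m\ge1$. Kato \cite[Theorem 14.4]{Kato}, using a non-vanishing theorem of Rohrlich, proved that the points of a modular elliptic curve over this union form a finitely generated group. This applies to $E_k$, which is defined over $\Q$, and it gives (A1). Now let $K_0\subseteq K$ be a number field. The group $\Gal(K/K_0)$ is topologically finitely generated, so $K_0$ has only finitely many extensions of degree at most $k$ inside $K$. Let $K_1$ be their compositum. Again, an element of $K_0$ that is a $k$-th power in $K$ is one in $K_1$, and (A2) follows.

By (i) and Theorem \ref{teo_U}, each sentence in the language of rings can be translated into a sentence in the language $\{0,1,+,P_k\}$ with the same truth value in $K$. The translation is effective and does not depend on $K$.

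For (ii) it remains to recall that the theory of the field $K$ is undecidable. For number fields this is due to J.~Robinson \cite{Robinson}. The finitely generated case follows, since the algebraic closure of $\Q$ in such a field is definable \cite{Poonen}. For abelian extensions of $\Q$ with finitely many ramified primes it is a theorem of Shlapentokh \cite{Shlapentokh}, which extends that of Videla \cite{Videla}.

For (iii), suppose that $K^{(k)}$ and $K'^{(k)}$ are elementarily equivalent. By the translation, so are the fields $K$ and $K'$. Elementarily equivalent finitely generated fields of characteristic zero are isomorphic, by a theorem of Dittmann and Pop \cite{DP}. The converse is clear.

\section{Proof of Theorem \ref{teo_F}. Fixed field case.}
Once $K$ is fixed, longer chains make the test of goodness unnecessary. Let $r=\#\mathcal R$, which is finite by Proposition \ref{prop_finite}, and put $m=19+r$.

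Suppose that a chain $(u,v)$ of length $m$ has non-constant ratio $R$. For $j=0,\dots,r$, the pair $(u(T+j),v(T+j))$ is a chain of length $19$, so $R(T+j)\in\mathcal R$. Two of these $r+1$ functions coincide. But a periodic rational function in characteristic zero is constant, which is a contradiction. So every chain of length $m$ has constant ratio. Together with (\ref{eq_true}), this shows that the existential formula $G_m$ defines
$$
\{(\lambda,t,\lambda t)\,|\,\lambda\in\Lambda,\ t\in K\}.
$$
Hence $\forall\lambda\,H_m(\lambda,x_1,\dots,x_k)$ says that $F(\lambda)$ and $F(\lambda+2)$ belong to $P_k$ for all $\lambda\in\Lambda$. By Lemma \ref{lem_cover} it defines the set in (i). Since $G_m$ occurs only in the premises of $H_m$, this formula is equivalent to a universal one.

Using it in place of $\theta$ in (\ref{eq_mult}), we obtain an $\exists\forall$ definition of multiplication. After adding variables, any existential sentence in the language of rings is built from linear equations and conditions $z=xy$ by means of $\wedge$, $\vee$ and $\exists$. These operations preserve the class of $\exists\forall$ formulas, and (ii) follows.

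\section{Some examples}\label{sec_ex}
Some hypothesis on $K$ is needed in Theorem \ref{teo_U}. In $\overline\Q$ every element is a $k$-th power, so every $\Q$-linear bijection that fixes $1$ is an automorphism of $\overline\Q^{(k)}$. Thus multiplication is not definable there. It also follows that the formula of Theorem \ref{teo_U} cannot be positive existential. A positive existential formula that defined multiplication in every number field would define it in $\overline\Q$, because finitely many witnesses and their $k$-th roots lie in a number field.

On the other hand, the theorem applies to fields in which B\"uchi's conjecture fails. For $m\ge3$ let $S_m\subset\bP^m$ be given by
$$
S_m:\ \{X_{n+2}^2-2X_{n+1}^2+X_n^2=2X_0^2\}_{n=1,\dots,m-2}.
$$
This is a smooth complete intersection surface \cite{Vojta}, so it is geometrically integral and has no non-zero regular $1$-forms. Let $K_m$ be the function field of $S_3\times\dots\times S_m$ over $\Q$, and let $K=\bigcup_mK_m$. Every rational map from such a product to an elliptic curve is constant. Hence $E_2(K)=E_2(\Q)$, which gives (A1). Each finitely generated subfield of $K$ lies in some $K_m$, and $K_m$ is algebraically closed in $K$. So (A2) for $K$ follows from (A2) for the fields $K_m$. Therefore multiplication is definable in $K^{(2)}$. Yet for every $m\ge 3$ the generic point of $S_m$ gives a sequence of $m$ squares in $K$ that has second difference $2$ and is not of the form $(x+n)^2$.

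\end{document}
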